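\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Note}[Theorem]{Note}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Tronqu\'ee Solutions of the Third and Fourth\\
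Painlev\'e Equations from a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xia represented the tronqu\'ee solutions of the third and fourth Painlev\'e
equations as Borel summed transseries, and found their regions of analyticity
and the first arrays of singularities. The proofs rest on the general theory of
O.~Costin and R.\,D.~Costin. We give a short self-contained proof. One
contraction, in one Banach algebra, yields the summability of all terms of the
transseries, the convergence of the summed series, and the continuation of all
Borel transforms along every path that avoids the integers. The singularities
are then located by analytic dependence on initial data.

\medskip\noindent
\emph{Key words:} Painlev\'e equations; tronqu\'ee solutions; Borel summation;
convolution; position of singularities.

\noindent\emph{Mathematics Subject Classification:} 34M25; 34M40; 34M55.
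\end{abstract}

\section{Introduction}\label{intro}

Boutroux \cite{Bou} discovered solutions of the first Painlev\'e equation that
have no large poles in certain sectors, and called them tronqu\'ee and
tritronqu\'ee. Solutions of this kind have since been studied by the
isomonodromy method, for which we refer to \cite{FIKN}, and by Borel summation,
see, e.g., \cite{CCH}. Lin, Dai and Tibboel \cite{LDT} proved that they exist
for the third and fourth equations. Xia \cite{Xia} gave a global description of
them for
\begin{align}
{\rm P}_{\rm III}^{(i)}\colon\quad
y_{xx}&=\frac{y_x^2}{y}-\frac{y_x}{x}+\frac{\alpha y^2+\beta}{x}+y^3-\frac1y,
\label{P31}\\
{\rm P}_{\rm III}^{(ii)}\colon\quad
y_{xx}&=\frac{y_x^2}{y}-\frac{y_x}{x}+\frac{y^2+\beta}{x}-\frac1y,\label{P32}\\
{\rm P}_{\rm IV}\colon\quad
y_{xx}&=\frac{y_x^2}{2y}+\frac32y^3+4xy^2+2(x^2-\alpha)y+\frac\beta y.\label{P4}
\end{align}

The main results of \cite{Xia}, Theorems 2.2 and 2.4 there, are deduced from
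\cite{Co95,Co98,CC}, where the analytic work is done. That theory covers general
nonresonant systems and also describes the singularities in the Borel plane,
which we do not attempt; see also \cite{BK}. It solves a convolution equation
for the leading series, then an infinite hierarchy of equations for the other
series, and then studies the solutions on and across the Stokes lines.
Convergent expansions in small exponentials go back to Iwano \cite{Iw}, and
sectorial normal forms for the Painlev\'e equations are constructed in \cite{Bi}.

The most delicate assertion is that the Borel transforms continue to a Riemann
surface with infinitely many sheets. Following \'Ecalle \cite{Ec}, one continues
a convolution by deforming its contour, and Sauzin \cite{Sa13,Sa15} obtained the
deformation as the flow of an explicit vector field. The resulting estimates
\cite{Sa15,KS} bound a product on one compact set by its factors on a larger
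one, so they cannot be iterated directly. Kamimoto \cite{Ka} proved endless
continuability for power series solutions of nonlinear systems by expanding them
over trees and estimating every tree.

We use Sauzin's vector field, but we measure the speed of a path relative to its
distance from $\Z$. The flow splits a path into two paths whose relative speeds
are no larger and whose lengths add up to the original length. Nothing is lost,
so convolution has a submultiplicative norm that controls the other sheets as
well as the growth at infinity. This observation, which we have not found in the
literature, reduces the construction of the whole transseries to one
contraction. Our other tools are basic complex analysis, Watson's lemma, and the
local theory of differential equations.

Throughout, $z=1/w$ and a prime on a function of $w$ means $\dd/\dd w$. The Borel
and Laplace transforms are
\[
\cB\sum_{m\ge0}c_mw^{-a-m}=\sum_{m\ge0}\frac{c_mp^{a+m-1}}{\Gamma(a+m)}
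\quad(\re a>0),\qquad
\cL_\phi H(w)=\int_0^{\infty\e^{\ii\phi}}H(p)\e^{-wp}\,\dd p .
\]
The changes of variables recalled in Section~\ref{norm} bring
\eqref{P31}--\eqref{P4} to the form
\begin{equation}\label{eqh}
h''-h+z\big[(\beta_2-\beta_1)h+(\beta_2+\beta_1)h'\big]=g(z,h,h').
\end{equation}
Here $\beta_1,\beta_2\in\C$, the function $g$ is analytic at $0\in\C^3$, and every
monomial of $g$ has degree at least two in $z$ or at least two in $(h,h')$. As in
\cite{Xia}, put
\begin{equation}\label{htou}
\begin{pmatrix}h\\h'\end{pmatrix}=P(z)\bu,\qquad
P(z)=\begin{pmatrix}1-\beta_1z/2&1+\beta_2z/2\\
-1-\beta_1z/2&1-\beta_2z/2\end{pmatrix}.
\end{equation}
Modulo $z^2$, the columns of $P$ are eigenvectors of the linear part of
\eqref{eqh}, with eigenvalues $-1-\beta_1z$ and $1-\beta_2z$. Also $P'=O(z^2)$.
Hence
\begin{equation}\label{NF}
\bu'+(\Lambda+zB)\bu=\bg(z,\bu),\qquad
\Lambda=\operatorname{diag}(1,-1),\quad B=\operatorname{diag}(\beta_1,\beta_2),
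\end{equation}
where again every monomial of $\bg$ has degree at least two in $z$ or in $\bu$.

\section{Tronqu\'ee solutions of \eqref{eqh}}\label{results}

The statements of this section are numbered as in \cite{Xia}.

\subsection{Formal solutions and tronqu\'ee solutions}

\begin{Proposition}\label{formal}
There are unique formal series $\tilde s_k=\sum_{m\ge0}s_{k,m}w^{-m}$, $k\ge0$,
with $s_{0,0}=0$ and $s_{1,0}=1$, such that
\[
\tilde h=\sum_{k\ge0}\xi^k\tilde s_k,\qquad \xi=C\e^{-w}w^{-\beta_1},
\]
solves \eqref{eqh} formally for every $C$. The series $\tilde h_0:=\tilde s_0$ is
$O(w^{-2})$, and it is the only power series solution without constant term.
\end{Proposition}

Set
\[
M_1=\lfloor\re(-\beta_1)\rfloor+1,\qquad H_0=\cB\tilde h_0,\qquad
H_k=\cB\big(w^{-k(\beta_1+M_1)}\tilde s_k\big)\quad(k\ge1),
\]
with principal branches of the powers. Since $g$ is a germ, a solution on a ray
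is understood to keep $(z,h,h')$ in a polydisc on which $g$ is analytic and
bounded. If $g$ is a polynomial of degree at most two in $h'$, as it is for the
Painlev\'e equations, we put no restriction on $h'$.

\begin{Theorem}\label{main}
Let $h$ solve \eqref{eqh} for large $w$ on a ray $d=\e^{\ii\theta}\mathbb R^+$,
$|\theta|<\frac\pi2$, and let $h\to0$ along $d$.
\begin{enumerate}[$(i)$]
\item There is a unique pair $(C_+,C_-)$ such that, for $|w|$ large depending on
$\arg w$,
\begin{equation}\label{rep}
h(w)=\cL_\phi H_0(w)+\sum_{k\ge1}C_\pm^k\e^{-kw}w^{kM_1}\cL_\phi H_k(w),
\qquad -\phi=\arg w\in\pm\big(0,\tfrac\pi2\big).
\end{equation}
Each $H_k$ converges near $0$ and continues analytically along every path that
leaves $0$ and afterwards avoids $\Z$.
\item Let $\xi_\pm(w)=C_\pm\e^{-w}w^{-\beta_1}$. There is $\epsilon_0>0$ such that
for $0<\epsilon\le\epsilon_0$ and suitable $R_\epsilon,r_\epsilon>0$, the solution
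$h$ continues analytically to both sets
\[
S_\epsilon^\pm=\big\{w\colon |w|>R_\epsilon,\
\arg w\in\big[-\tfrac\pi2\pm\epsilon,\tfrac\pi2\pm\epsilon\big],\
|\xi_\pm(w)|<r_\epsilon\big\},
\]
and it is analytic on the union of all these sets.
\item $h\sim\tilde h_0$ in every closed subsector of the open right half plane.
\end{enumerate}
Conversely, every value of $C_+$, or of $C_-$, belongs to exactly one such
solution.
\end{Theorem}

\begin{Note}
The last sentence of $(i)$ is the precise meaning of the analyticity ``on the
Riemann surface'' asserted in \cite{Xia}. A path cannot be allowed to return to
the origin, even for $H_0$; see Section~\ref{origin}.
\end{Note}

The singularities of $h$ are governed by the series
\[
F_m(\xi)=\sum_{k\ge0}s_{k,m}\xi^k,\qquad F_0(0)=0,\quad F_0'(0)=1,
\]
which we shall see converge near $0$. Call a path that starts at $\xi=0$ and does
not return there \emph{regular} if $F_0$ continues along it and $g$ continues
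along the curve $(0,F_0(\xi),-\xi F_0'(\xi))$. A hypothesis of this kind is part
of the theorem of \cite{CC} that is invoked in \cite{Xia}, and it is needed: for
$h''-h=z^2/(1-h)$ one has $F_0=\xi$, while $F_2$ is singular at $\xi=1$. For the
Painlev\'e equations we remove it in Theorem~\ref{painleve}.

A point $\xi_s\ne0$ is an \emph{isolated singularity} of $F_0$ if some regular
path ends in a punctured disc about $\xi_s$, all its prolongations in that
punctured disc are regular, and the resulting branch of $F_0$ does not extend
analytically to the disc. Branch points are allowed.

If $C_\pm\neq0$, $\ln\xi$ is bounded and $n$ is large, then the map
$w\mapsto\pm2n\pi\ii+\ln C_\pm-\ln\xi-\beta_1\ln w$ is a contraction of the disc
$|w\mp2n\pi\ii|\le\sqrt n$. Its fixed point $w_n^\pm(\xi)$ is analytic in
$\ln\xi$, solves $\xi_\pm(w)=\xi$, and satisfies uniformly
\begin{equation}\label{wn}
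w_n^\pm(\xi)=\pm2n\pi\ii-\beta_1\ln(\pm2n\pi\ii)+\ln C_\pm-\ln\xi+o(1).
\end{equation}

\begin{Theorem}[position of singularities]\label{sing}
Let $h$ be as in Theorem~\ref{main}. Fix a sign and assume $C_\pm\ne0$.
\begin{enumerate}[$(i)$]
\item Uniformly in $S^\pm_\epsilon$,
\begin{equation}\label{two}
h(w)\sim\sum_{m\ge0}F_m(\xi_\pm(w))\,w^{-m},\qquad w\to\infty .
\end{equation}
Along any regular path, all $F_m$ continue analytically, so does
$h(w_n^\pm(\xi))$ for large $n$, and \eqref{two} holds uniformly for $\xi$ near
the path. In particular, suppose that every $\xi\ne0$ outside a set $\Xi$ is the
end of a regular path. Then, for these branches and for small
$\delta,\epsilon>0$ and large $R$, \eqref{two} holds uniformly in
\[
\mathcal D^\pm=\big\{|w|>R\colon
\arg w\in\big(-\tfrac\pi2\pm\delta,\tfrac\pi2\pm\delta\big),\
\dist(\xi_\pm(w),\Xi)>\epsilon,\ |\xi_\pm(w)|<\epsilon^{-1}\big\}.
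\]
\item If $\xi_s$ is an isolated singularity of $F_0$, then $h$ has singular points
\[
\pm2n\pi\ii-\beta_1\ln(\pm2n\pi\ii)+\ln C_\pm-\ln\xi_s+o(1),\qquad n\to\infty .
\]
\end{enumerate}
\end{Theorem}

\subsection{Tritronqu\'ee solutions}

Let $h^\pm=\cL_\phi H_0$ with $-\phi\in\pm(0,\pi)$. These are the solutions with
$C_\pm=0$. The function $h(-w)$ satisfies an equation of the form \eqref{eqh} with
$\beta_1$ and $\beta_2$ exchanged. We mark the objects attached to that equation
with a check. Let $C_1^t$ and $C_3^t$ be the constants $C_-$ of $h^+$ and
$\check h^+$, and let $C_2^t$ and $C_4^t$ be the constants $C_+$ of $h^-$ and
$\check h^-$.

\begin{Corollary}\label{tri}
\begin{enumerate}[$(i)$]
\item We have $h^\pm(w)=\check h^\mp(-w)$. For each $\delta>0$ and large $R$, the
solution $h^\pm$ is analytic and asymptotic to $\tilde h_0$ in
\[
T^\pm_{\delta,R}=\big\{w\colon|w|>R,\ |\arg w\mp\tfrac\pi2|\le\pi-\delta\big\}.
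\]
\item Let $\xi_s$ and $\check\xi_s$ be isolated singularities of $F_0$ and
$\check F_0$. Up to $o(1)$, there are singular points at
\begin{align*}
h^+\colon\quad&-2n\pi\ii-\beta_1\ln(-2n\pi\ii)+\ln(C_1^t/\xi_s),&
&-2n\pi\ii+\beta_2\ln(2n\pi\ii)-\ln(C_4^t/\check\xi_s),\\
h^-\colon\quad&2n\pi\ii-\beta_1\ln(2n\pi\ii)+\ln(C_2^t/\xi_s),&
&2n\pi\ii+\beta_2\ln(-2n\pi\ii)-\ln(C_3^t/\check\xi_s),
\end{align*}
each formula applying when its constant $C_j^t$ is nonzero.
\end{enumerate}
\end{Corollary}

\section{Normalizations and tronqu\'ee solutions of
${\rm P_{III}}$ and ${\rm P_{IV}}$}\label{norm}

The five normalizations and the functions $F_0$ below are those of \cite{Xia}.
They are checked by substitution. For $F_0$, set $z=0$ in \eqref{eqh} and replace
$\dd/\dd w$ by $-\xi\,\dd/\dd\xi$. This \emph{limit equation} has only one solution
$\xi+O(\xi^2)$, because the coefficient of $\xi^k$ enters it with the factor
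$k^2-1$.

\subsection{The third equation}

For \eqref{P31}, take $A^4=1$, $w=2Ax$ and $y=Y$. For \eqref{P32}, take $A^3=1$,
$K^2=27A/4$, $w=Kx^{2/3}$ and $y=x^{1/3}Y$. Both equations become
\begin{equation}\label{Y3}
Y''=\frac{Y'^2-\kappa^2}{Y}-zY'+bz+Y^2\,\Pi(z,Y),
\end{equation}
where, respectively,
\[
\kappa^2=\frac1{4A^2},\quad b=\frac{\beta}{2A},\quad
\Pi=\frac{\alpha z}{2A}+\frac Y{4A^2};
\qquad\qquad \kappa^2=\Pi=\frac1{3A},\quad b=\frac{K\beta}{3A}.
\]

\subsection{The fourth equation}

In Case~1 put $\mu=\sqrt3\,\ii$, and in Case~2 put $\mu=1$. With $w=x^2/\mu$ and
$y=xY$, equation \eqref{P4} becomes
\begin{equation}\label{Y4}
Y''=\frac{Y'^2}{2Y}-zY'+\frac{\mu^2}8(3Y^3+8Y^2+4Y)-\frac{\alpha\mu}2zY
+z^2\Big(\frac Y8+\frac\beta{4Y}\Big).
\end{equation}
In Case~3 put $A^2=-\beta/2\ne0$, $w=x^2$ and $y=Y/x$. Then
\begin{equation}\label{Y43}
Y''=\frac{Y'^2+Y^2-A^2}{2Y}+z\Big(Y^2-\frac\alpha2Y\Big)+\frac38z^2(Y^3-Y).
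\end{equation}

\subsection{Tronqu\'ee solutions}

Subtracting from $Y$ the following linear function of $z$ gives \eqref{eqh}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l}
&Y-h&\beta_1,\ \beta_2&F_0=\check F_0\\\hline
{\rm P}_{\rm III}^{(i)}&A-\frac12A(\alpha+A^2\beta)z&
\frac12\pm\frac14(\alpha-A^2\beta)&2A\xi/(2A-\xi)\\
{\rm P}_{\rm III}^{(ii)}&A-bz&\frac12,\ \frac12&36A^2\xi/(6A-\xi)^2\\
{\rm P_{IV}},\text{ Case 1}&-\frac23-\frac13\alpha\mu z&\frac12,\ \frac12&
4\xi/(\xi^2+2\xi+4)\\
{\rm P_{IV}},\text{ Case 2}&-2-\alpha z&\frac12\pm\alpha&2\xi/(\xi+2)\\
{\rm P_{IV}},\text{ Case 3}&A+\frac12(\alpha A+\beta)z&\pm\frac12(3A-\alpha)&\xi
\end{array}
\]

\begin{Theorem}\label{painleve}
In all five cases, Theorems~\ref{main} and~\ref{sing} and Corollary~\ref{tri}
hold with $\Xi$ equal to the set of poles of $F_0$, and with $\xi_s,\check\xi_s$
any points of $\Xi$. In the order of the table, $\Xi$ is $\{2A\}$, $\{6A\}$,
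$\{-1\pm\sqrt3\,\ii\}$, $\{-2\}$, $\varnothing$.
\end{Theorem}

Solutions of \eqref{P4} are meromorphic in $\C$, and those of \eqref{P31} and
\eqref{P32} are meromorphic on the universal cover of $\C\setminus\{0\}$
\cite{GLS}. So here no branches need to be chosen in $\mathcal D^\pm$, and the
singular points are poles. We make no other use of this fact.

\section{Proofs and further results}

\subsection{Proof of Proposition~\ref{formal}}

Treat $\xi$ as an indeterminate. Then $\dd/\dd w$ becomes
$D=\partial-(1+\beta_1z)\xi\partial_\xi$, where $\partial=-z^2\partial_z$. By
\eqref{htou}, we must show that there is exactly one series
$\tilde\bu=\sum_k\xi^k\tilde\bu_k(z)$ with
\begin{equation}\label{PDE}
(D+\Lambda+zB)\tilde\bu=\bg(z,\tilde\bu),\qquad
\tilde\bu_0(0)=0,\quad\tilde\bu_1(0)=\mathbf e_1=(1,0)^{\rm T}.
\end{equation}
Since $\Lambda$ is invertible, the coefficients of $\tilde\bu_0$ are determined one
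after another, and $\tilde\bu_0=O(z^2)$. Thus
$\partial_\bu\bg(z,\tilde\bu_0)=O(z^2)$, and for $k\ge1$ the equation reads
\[
\big(\partial+\Lambda-k+z(B-k\beta_1)+O(z^2)\big)\tilde\bu_k
=\text{an expression in }\tilde\bu_0,\dots,\tilde\bu_{k-1}.
\]
For $k\ge2$ the matrix $\Lambda-k$ is invertible, so $\tilde\bu_k$ is determined.
For $k=1$ the right side is $0$. The second row at order $z^m$ determines the
coefficient of $z^m$ in the second component. The first row at order $z^{m+1}$
determines $m$ times the coefficient of $z^m$ in the first component. Only the
constant term of the first component is free, and it is normalized to be $1$.
\qed

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Splitting a path}

Fix $0<\sigma<\frac\pi2$ and $L\ge1$, and put
\[
\Omega=\big\{|p|<\tfrac12\big\}\cup\{\sigma<|\arg p|<\pi-\sigma\},\qquad
\eta(p)=\dist(p,\Z).
\]
A $C^1$ path $\gamma\colon[0,1]\to\C$ is \emph{admissible} if
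\[
\gamma(0)\in\Omega,\qquad|\gamma'(t)|<L\,\eta(\gamma(t))\quad(0\le t\le1).
\]
Its length is counted from the origin: $\ell(\gamma)=|\gamma(0)|+\int_0^1|\gamma'|$.
Admissible paths avoid $\Z$, and constant paths in $\Omega\setminus\{0\}$ are
admissible. Any $C^1$ path in $\C\setminus\Z$ that starts in $\Omega$ is admissible
once $L$ is large. For $n\in\Z$ we have $|\gamma'|<L|\gamma-n|$, and so
\begin{equation}\label{gron}
\e^{-L}|\gamma(0)-n|\le|\gamma(t)-n|\le\e^L|\gamma(0)-n|.
\end{equation}

\begin{Lemma}\label{split}
For each admissible $\gamma$ there is a continuous family of paths $\gamma_s$,
$0\le s\le1$, with $\gamma_0\equiv0$, $\gamma_s(0)=s\gamma(0)$, and $\gamma_s$
admissible for $s>0$, such that
\[
\gamma_s+\gamma_{1-s}=\gamma,\qquad
\ell(\gamma_s)+\ell(\gamma_{1-s})=\ell(\gamma),\qquad
|\gamma_s(t)-\gamma_{s'}(t)|\le\e^L|\gamma(0)|\,|s-s'|.
\]
\end{Lemma}

\begin{proof}
Let $\gamma_s$ be the solution of Sauzin's equation \cite{Sa13,Sa15}
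\[
\zeta'=\frac{\eta(\zeta)}{\eta(\zeta)+\eta(\gamma-\zeta)}\,\gamma',\qquad
\zeta(0)=s\gamma(0).
\]
Since $\Z$ is closed under addition, the denominator is at least $\eta(\gamma)>0$.
The function $\eta$ is $1$-Lipschitz, so the identity
\[
\frac a{a+b}-\frac{a_1}{a_1+b_1}=\frac{a(b_1-b)+b(a-a_1)}{(a+b)(a_1+b_1)}
\]
shows that the right side is Lipschitz in $\zeta\in\C$ with constant
$|\gamma'|/\eta(\gamma)<L$. The solutions therefore exist on $[0,1]$, and
Gronwall's inequality gives the last assertion.

The integers are constant solutions. Hence $\gamma_0\equiv0$, and $\gamma_s$ avoids
$\Z$ for $s>0$. It is then admissible, because $s\gamma(0)\in\Omega$ and
\[
\frac{|\gamma_s'|}{\eta(\gamma_s)}
=\frac{|\gamma'|}{\eta(\gamma_s)+\eta(\gamma-\gamma_s)}
\le\frac{|\gamma'|}{\eta(\gamma)}<L .
\]
The path $\gamma-\gamma_s$ solves the same equation, so it equals $\gamma_{1-s}$.
Finally, $\gamma_s'$ and $\gamma_{1-s}'$ are nonnegative multiples of $\gamma'$ with
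sum $\gamma'$, so the lengths add.
\end{proof}

Suppose that $F$ and $G$ are analytic in $\Omega$ and continue along all admissible
paths. Write $F[\gamma]$ for the value reached at the end of $\gamma$. By Cauchy's
theorem (Lemma~\ref{deform} in the Appendix), the convolution
$F*G(p)=\int_0^pF(q)G(p-q)\,\dd q$ has the same two properties, and
\begin{equation}\label{conv}
(F*G)[\gamma]=\int_0^1F[\gamma_s]\,G[\gamma_{1-s}]\,\partial_s\gamma_s(1)\,\dd s .
\end{equation}

\subsubsection{The Banach algebra}

For $f\in\C[[z]]$ put $\hat f=\cB(f-f(0))$. Recall that $\cB$ turns products into
convolutions, and $\partial$ into multiplication by $-p$. For $\nu\ge2$, let $\cA$
consist of those $f$ for which $\hat f$ is analytic in $\Omega$, continues along all
admissible paths, and gives a finite value to
\[
\|f\|=|f(0)|+\sup_\gamma\frac{|\hat f[\gamma]|}{W(\gamma)},\qquad
W(\gamma)=\frac{\nu\,\e^{\nu\ell(\gamma)}}{8\e^L(1+\nu|\gamma(0)|)^2}.
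\]
Weights of this shape are standard on the principal sheet; see \cite{Co09}. Below,
$c$ denotes constants that do not depend on $\nu$.

\begin{Lemma}\label{alg}
\begin{enumerate}[$(i)$]
\item $\cA$ is a Banach algebra, each Taylor coefficient is continuous on it, and
$\|z\|\le c/\nu$.
\item $\|(\partial+n)^{-1}f\|\le c\|f\|/|n|$ for all $n\in\Z\setminus\{0\}$, with $c$
independent of $n$.
\item If $f=O(z^2)$, then its primitive without constant term satisfies
$\|\partial^{-1}f\|\le c\nu\|f\|$.
\item Let $\sigma<|\phi|<\pi-\sigma$ and $\re(w\e^{\ii\phi})>\nu$. Then
$\cS_\phi f(w)=f(0)+\cL_\phi\hat f(w)$ is multiplicative in $f$ and satisfies
$|\cS_\phi f(w)|\le\|f\|$. Also $\cS_\phi z=1/w$, and
$\cS_\phi\partial f=(\cS_\phi f)'$ if $f,\partial f\in\cA$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Constant paths, and the inequality $(1+x)^2\le2\e^x$, give
\begin{equation}\label{bounds}
|\hat f(p)|\le\big(\|f\|-|f(0)|\big)\frac{\nu\e^{\nu|p|}}{(1+\nu|p|)^2}
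\quad(p\in\Omega),\qquad W(\gamma)\ge\frac\nu{16\e^L}.
\end{equation}

$(i)$ The first bound gives continuity of the coefficients. The second gives
$\|z\|\le c/\nu$, since $\hat z=1$. If $\gamma$ is admissible, so are the paths
$t\mapsto\gamma(\tau t)+x$ for $0\le\tau\le1$ and small $|x|$, and $W$ is bounded on
them. The Borel transforms of a Cauchy sequence thus converge locally uniformly in
$\Omega$, and uniformly on a chain of discs along $\gamma$. This proves
completeness.

Let $|F[\,\cdot\,]|\le W$ and $|G[\,\cdot\,]|\le W$, and put $x=\nu|\gamma(0)|$. By
\eqref{conv} and Lemma~\ref{split},
\[
|(F*G)[\gamma]|\le\e^L|\gamma(0)|\int_0^1W(\gamma_s)W(\gamma_{1-s})\,\dd s
=\frac{\nu\e^{\nu\ell(\gamma)}}{64\e^L}\int_0^x\frac{\dd y}{(1+y)^2(1+x-y)^2}.
\]
The last integral is twice the integral over $[0,x/2]$, so it is at most
$8/(1+x)^2$. Hence $|(F*G)[\gamma]|\le W(\gamma)$, and the norm is
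submultiplicative.

$(ii)$ The operator divides $f(0)$ by $n$ and $\hat f$ by $n-p$. By \eqref{gron},
$|\gamma(1)-n|\ge\e^{-L}|n|\min(\frac12,\sin\sigma)$.

$(iii)$ Here $\hat f(0)=0$, and the operator divides $\hat f$ by $-p$. If
$|\gamma(0)|\ge\e^{-L}/\nu$, then $|\gamma(1)|\ge\e^{-2L}/\nu$ by \eqref{gron}.
Otherwise $\gamma$ stays in the disc $|p|<1/\nu$. There $|\hat f|\le\e\nu\|f\|$ by
\eqref{bounds}, so Schwarz's lemma gives
$|\hat f(p)/p|\le\e\nu^2\|f\|\le c\nu\|f\|W(\gamma)$.

$(iv)$ The estimate follows from \eqref{bounds}. The other statements follow from
Fubini's theorem and differentiation under the integral sign.
\end{proof}

\subsubsection{The contraction}

Let $\cE$ be the Banach algebra of series $\sum_kf_k\xi^k$, $f_k\in\cA$, with norm
$\sum_k\|f_k\|\nu^{-2k}$. On $\cE^2$ we add the norms of the two components.

\begin{Proposition}\label{fix}
For all $\sigma$ and $L$, and all sufficiently large $\nu$, the solution $\tilde\bu$
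of \eqref{PDE} belongs to $\cE^2$, and $\|\tilde\bu\|\le\nu^{-3/2}$.
\end{Proposition}

\begin{proof}
Let $X$ be the closed set of $\bu\in\cE^2$ with $\|\bu\|\le\nu^{-3/2}$ and
$\bu_0=O(z^2)$. Since $\|z\|\le c/\nu$, the Taylor series of $\bg(z,\bu)$ converges
in $\cE^2$ for $\bu\in X$. By the condition on its monomials,
\begin{equation}\label{lip}
\|\bg(z,0)\|\le c\nu^{-2},\qquad
\|\bg(z,\bu)-\bg(z,\bv)\|\le c\nu^{-3/2}\|\bu-\bv\|\quad(\bu,\bv\in X).
\end{equation}
The coefficients of $\xi^0$ and $\xi^1$ in $\bg(z,\bu)$ are $\bg(z,\bu_0)$ and
$\partial_\bu\bg(z,\bu_0)\bu_1$. Both are $O(z^2)$.

On the coefficient of $\xi^k$, the operator $D+\Lambda+zB$ acts as $\partial+n+bz$,
where
\[
(n,b)=\big(1-k,(1-k)\beta_1\big)\quad\text{or}\quad
(n,b)=(-1-k,\beta_2-k\beta_1)
\]
for the first or the second component. In all cases $|b|\le c|n|$. If $n\ne0$,
Lemma~\ref{alg}$(i)$,$(ii)$ gives $\|b(\partial+n)^{-1}z\|\le c/\nu$. For large $\nu$,
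a Neumann series then inverts $\partial+n+bz$ with norm at most $c$, uniformly in
$k$, and the inverse preserves the condition $O(z^2)$. The case $n=0$ occurs only
for the first component and $k=1$. There the operator is $\partial$, and
Lemma~\ref{alg}$(iii)$ applies. So $D+\Lambda+zB$ has a right inverse $J$, of norm at
most $c\nu$, on the series whose coefficients of $\xi^0$ and $\xi^1$ are $O(z^2)$.

Consider the map
\[
\bu\longmapsto\xi\mathbf e_1+J\bg(z,\bu).
\]
By \eqref{lip}, its Lipschitz constant on $X$ is at most $c\nu^{-1/2}$. Its value at
$0$ has norm at most $c\nu^{-2}$, because $\|\xi\|=\nu^{-2}$ and $\bg(z,0)$ does not
contain $\xi$. For large $\nu$ it is therefore a contraction of $X$. Its fixed point
satisfies \eqref{PDE}, and so equals $\tilde\bu$.
\end{proof}

Since $P$ is a polynomial, each $\tilde s_k$ lies in $\cA$. As $L$ is arbitrary,
$\cB(\tilde s_k-s_{k,0})$ continues along every path that leaves $0$ and afterwards
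avoids $\Z$. For $k=0$ this function is $H_0$. For $k\ge1$, put $a=k(\beta_1+M_1)$.
Then $\re a>0$ and
\begin{equation}\label{Hk}
H_k=s_{k,0}\frac{p^{a-1}}{\Gamma(a)}
+\frac{p^{a-1}}{\Gamma(a)}*\cB(\tilde s_k-s_{k,0}).
\end{equation}
By Lemma~\ref{deform}, $H_k$ continues along the same paths. This proves the last
sentence of Theorem~\ref{main}$(i)$.

\subsubsection{Summation}

Given $0<\epsilon\le\frac\pi4$, take $\sigma=\epsilon/3$, $L=1$, $\nu$ as in
Proposition~\ref{fix}, and $r=r_\epsilon=\nu^{-2}$. For $|\xi|<r$ and
$\re(w\e^{\ii\phi})>\nu$, define
\begin{equation}\label{U}
\bU^\pm(w,\xi)=\sum_{k\ge0}\xi^k\,\cS_\phi\tilde\bu_k(w),\qquad
-\phi\in\pm\big[\tfrac\epsilon2,\pi-\tfrac\epsilon2\big].
\end{equation}
The series converges uniformly by Lemma~\ref{alg}$(iv)$. By Cauchy's theorem,
different $\phi$ of the same sign give the same sum. Each $w\in T^\pm_{\epsilon,R}$
admits a $\phi$ with $\re(w\e^{\ii\phi})\ge|w|\sin\frac\epsilon2$. So for large $R$ the
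function $\bU^\pm$ is analytic on $T^\pm_{\epsilon,R}\times\{|\xi|<r\}$. Decreasing
$\epsilon$ does not change it for large $w$ and small $\xi$.

Summation at a point $(w,\xi)$ is a continuous algebra homomorphism on $\cE$, so it
commutes with $\bg$. It also commutes with $\partial$ on each $\tilde\bu_k$, since
$\partial\tilde\bu_k\in\cA^2$ by \eqref{PDE}. Thus $\bU^\pm$ satisfies the
differential equation in \eqref{PDE}. Consequently, for every $C$,
\begin{equation}\label{family}
\bv_C^\pm(w)=\bU^\pm\big(w,C\e^{-w}w^{-\beta_1}\big)
\end{equation}
solves \eqref{NF} wherever it is defined. Let $h_C^\pm$ be the first component of
$P\bv_C^\pm$. By \eqref{Hk},
$w^{kM_1}\cL_\phi H_k=w^{-k\beta_1}\cS_\phi\tilde s_k$ for $k\ge1$. So $h_C^\pm$ is
exactly the right side of \eqref{rep} with $C_\pm=C$.

By \eqref{bounds}, the function $\sum_k\xi^k\cB(\tilde\bu_k-\tilde\bu_k(0))$ is
analytic on $\Omega\times\{|\xi|<r\}$ and bounded by $\nu\e^{\nu|p|}$. Watson's lemma
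gives
\begin{equation}\label{watson}
\bU^\pm(w,\xi)\sim\sum_{m\ge0}\mathbf G_m(\xi)z^m
\quad\text{uniformly on }T^\pm_{\epsilon,R}\times\{|\xi|<r\}.
\end{equation}
Here $\mathbf G_m$ is the coefficient of $z^m$ in $\tilde\bu$. It is analytic and
bounded for $|\xi|<r$, and $\mathbf G_0=\xi\mathbf e_1+O(\xi^2)$. In particular
$\bU^\pm=O(|z|+|\xi|)$. On any ray in the open right half plane we obtain
$h_C^\pm\sim\tilde h_0$ and, since $s_{1,0}=1$,
\begin{equation}\label{C}
C=\lim_{w\to\infty}\e^ww^{\beta_1}\big(h_C^\pm(w)-h^\pm(w)\big).
\end{equation}

\subsubsection{Every decaying solution is obtained}

Let $h$ be as in the theorem. We first show that $h'\to0$, by the usual argument of
Landau and Nagumo. Far out on $d$ we have $|h''|\le N(1+|h'|^2)$ for some $N$.
Suppose that $|h'(w_0)|=m>0$, and put $\tau=m/(2N(1+4m^2))$. On the segment of $d$ of
length $\tau$ that follows $w_0$, the derivative $h'$ stays within $m/2$ of
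$h'(w_0)$. Therefore
\[
|h(w_0+\tau\e^{\ii\theta})-h(w_0)|\ge\frac{m\tau}2=\frac{m^2}{4N(1+4m^2)} .
\]
The left side tends to $0$ as $w_0\to\infty$, and so does $m$. Hence the solution
$\bu=P^{-1}(h,h')^{\rm T}$ of \eqref{NF} tends to $0$ on $d$.

Let $\epsilon\le\epsilon_0=\frac12(\frac\pi2-|\theta|)$ and fix a sign. By
\eqref{watson}, as $w_0\to\infty$ on $d$, the first component of
$\bU^\pm(w_0,\xi)-\bu(w_0)$ converges uniformly to a function $\xi+O(\xi^2)$. By
Hurwitz's theorem it has a zero $\xi_0=o(1)$. Take $w_0$ large, and define $C$ by
$C\e^{-w_0}w_0^{-\beta_1}=\xi_0$. Beyond $w_0$ the modulus of $\e^{-w}w^{-\beta_1}$
decreases to $0$ along $d$. So $\bv_C^\pm$ is defined there, tends to $0$, and is
uniformly as small as we please.

The difference $\mathbf y=\bu-\bv^\pm_C$ has $y_1(w_0)=0$ and tends to $0$. With
$w=t\e^{\ii\theta}$ and the Euclidean norm, \eqref{NF} gives, for $w_0$ large enough,
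\[
\Big|\frac{\dd\mathbf y}{\dd t}+\e^{\ii\theta}\Lambda\mathbf y\Big|
\le\frac{\cos\theta}2|\mathbf y|,\qquad\text{hence}\qquad
\frac{\dd}{\dd t}\big(|y_2|^2-|y_1|^2\big)\ge|\mathbf y|^2\cos\theta .
\]
The function $|y_2|^2-|y_1|^2$ is nonnegative at $w_0$, is nondecreasing, and tends to
$0$. It therefore vanishes identically, and then $\mathbf y\equiv0$. (This is the cone
argument of stable manifold theory.)

Thus $h=h^+_{C_+}=h^-_{C_-}$ far out on $d$. By \eqref{C}, the constants are unique and
do not depend on $\epsilon$. The function $h^\pm_{C_\pm}$ is analytic on
$S^\pm_\epsilon$. Take $R_\epsilon$ so large that both sets $S_\epsilon^\pm$ contain
the sector $|\arg w|\le\frac\pi2-\epsilon$, $|w|>R_\epsilon$, and that on each circle
$|w|={\rm const}>R_\epsilon$ the modulus of $\e^{-w}w^{-\beta_1}$ increases with
$|\arg w|$ for $\frac\pi4\le|\arg w|\le\frac{3\pi}4$. Then every point of
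$S^\pm_\epsilon$ is joined to $d$ by a circular arc in $S^\pm_\epsilon$, and
$h^\pm_{C_\pm}$ is the continuation of $h$ along that arc. So all these functions agree
on their common domains. This proves $(ii)$ and \eqref{rep}. Part $(iii)$ follows from
\eqref{watson}, because $\xi_\pm$ is exponentially small in closed subsectors. The
converse statement is given by \eqref{family}. \qed

\subsection{Proof of Theorem~\ref{sing}}

The expansion \eqref{two}, and the idea of detecting a singularity on a small circle
around it, are due to Costin and Costin \cite{CC}. We drop the sign from the notation.

$(i)$ Put $\bv=(h,h')^{\rm T}$ and write \eqref{eqh} as $\bv'=\mathbf f(z,\bv)$.
Multiplying \eqref{watson} by $P$, we get
\begin{equation}\label{vexp}
\bv\sim\sum_{m\ge0}\mathbf V_m(\xi)z^m\qquad\text{uniformly in }S_\epsilon,
\end{equation}
and the first component of $\mathbf V_m$ is $F_m$. This is \eqref{two} in $S_\epsilon$.

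Now take $\xi$ as the independent variable. Along $w=w_n(\xi)$,
\begin{equation}\label{flow}
\xi\frac{\dd z}{\dd\xi}=\frac{z^2}{1+\beta_1z},\qquad
\xi\frac{\dd\bv}{\dd\xi}=-\frac{\mathbf f(z,\bv)}{1+\beta_1z}.
\end{equation}
This system is analytic at $z=0$ and does not depend on $n$. Letting $n\to\infty$ for
$0<|\xi|<r$ shows that $(0,\mathbf V_0(\xi))$ solves it. In particular
$\mathbf V_0=(F_0,-\xi F_0')^{\rm T}$.

Given a regular path, choose $\xi_0\ne0$ on an initial piece that lies in $|\xi|<r$.
Regularity says that the solution $(0,\mathbf V_0)$ continues along the path and that
\eqref{flow} is analytic along it. By analytic dependence on initial data, the solutions
with data $(z_0,\bv_0)$ at $\xi_0$ close to $(0,\mathbf V_0(\xi_0))$ continue to a fixed
chain of discs along the path. They have the form
\[
z=Z(\xi,z_0)=z_0+O(z_0^2),\qquad\bv=\Psi(\xi,z_0,\bv_0),
\]
with $Z$ and $\Psi$ analytic. The first relation can be solved for $z_0$, giving an
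analytic function $z_0=z+O(z^2)$ of $(\xi,z)$.

For large $n$ this applies to the data of $h$ at $w_n(\xi_0)$, which satisfy
$\bv_0\sim\sum\mathbf V_m(\xi_0)z_0^m$. Insert this expansion in $\Psi$ and apply
Taylor's formula. The result is a uniform expansion of $\bv$ in powers of $z$, whose
coefficients are analytic along the path. Near $\xi_0$ they equal the $\mathbf V_m$, by
uniqueness of asymptotic expansions. So they are the continuations of the
$\mathbf V_m$, and \eqref{two} holds along the path.

Finally, a point $w\in\mathcal D$ with $|\xi(w)|<r_\delta$ lies in $S_\delta$. For the
other points, $\xi(w)$ lies in a compact subset of $\C\setminus(\Xi\cup\{0\})$, which is
covered by the last discs of finitely many of the chains above. For such points
$\re w=O(\ln|w|)$, so $w=w_n(\xi)$ with $n$ large. This gives \eqref{two} in
$\mathcal D$.

$(ii)$ Let $\Delta$ be a small closed disc centred at $\xi_s$. Prolong the regular path
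to $\partial\Delta$, and then once around $\partial\Delta$. By $(i)$, the functions
$h(w_n(\xi))$ converge to $F_0$ uniformly near this path. Suppose that infinitely many of
them extend analytically to $\Delta$. By the maximum principle these converge uniformly
on $\Delta$, and the limit extends $F_0$ analytically to $\xi_s$. This is a
contradiction. So for all large $n$ the solution $h$ has a singular point in
$w_n(\Delta)$. Since $\Delta$ is arbitrarily small, \eqref{wn} gives the claim. \qed

\subsection{Proof of Corollary~\ref{tri}}

The function $h^\pm$ is the first component of $P\,\bU^\pm(w,0)$. Its analyticity and its
expansion in $T^\pm_{\delta,R}$ follow from \eqref{U} and \eqref{watson}. By
Proposition~\ref{formal}, the power series solution of the reflected equation is
$\tilde h_0(-w)$, so $\check H_0(p)=-H_0(-p)$. Replacing $p$ by $-p$ in the Laplace
integral gives $h^\pm(w)=\check h^\mp(-w)$. Part $(ii)$ is Theorem~\ref{sing}$(ii)$ for
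the four solutions $h^\pm$ and $\check h^\pm$. \qed

\subsection{Proof of Theorem~\ref{painleve}}

Let $Y_0$ be the constant term of $Y-h$ in the table, and let $Q=Y_0+F_0$. The equations
\eqref{Y3}--\eqref{Y43} are singular only at $Y=0$. So every path that avoids the zeros
and poles of the rational function $Q$ is regular, and the poles are isolated
singularities. It remains to prove \eqref{two} near a zero $\xi_*$ of $Q$. Take a path to
$\xi_*$ that meets no other zero or pole.

The proof of Theorem~\ref{sing}$(i)$ works for any vector $\bv$ of unknowns that includes
$Y$ and is an analytic function of $(z,h,h')$ near $0$. It requires only that
$\mathbf V_0$ continue along the path, and that $\bv$ satisfy a system which is analytic
along $(0,\mathbf V_0)$. We give polynomial systems. A dot means $-\xi\,\dd/\dd\xi$.

Equations \eqref{Y4} and \eqref{Y43} have the form
\[
2YY''-Y'^2+2\lambda zYY'=Y^2\cdot(\text{polynomial in }z,Y)+{\rm const}\cdot z^{2\lambda},
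\]
with $\lambda=1$ and $\lambda=0$ respectively. After applying $\dd/\dd w+2\lambda z$, all
remaining terms are divisible by $Y$. Thus $Y'''$ is a polynomial in $z,Y,Y',Y''$. Take
$\bv=(Y,Y',Y'')$, for which $\mathbf V_0=(Q,\dot Q,\ddot Q)$.

For \eqref{Y3}, the limit equation is $Q\ddot Q-\dot Q^2+\kappa^2=Q^3\Pi(0,Q)$. Choose the
sign of $\kappa$ so that $\dot Q(\xi_*)=\kappa$. Differentiating the limit equation gives
$\ddot Q(\xi_*)=0$, so $(\dot Q-\kappa)/Q^2$ is analytic at $\xi_*$. With
$\chi=1-b/\kappa$, introduce the usual Hamiltonian variable $V$ by the first of the
equations
\[
Y'=\kappa+\chi zY+VY^2,\qquad V'=\Pi(z,Y)-V^2Y-(1+\chi)zV .
\]
The second is then equivalent to \eqref{Y3}. Take $\bv=(Y,V)$, for which
$\mathbf V_0=(Q,(\dot Q-\kappa)/Q^2)$. \qed

\subsection{The origin on the other sheets}\label{origin}

Consider $h''-h=z^2+\mu h^2$ with $|\mu|<1$. The contraction in Proposition~\ref{fix} is
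uniform in $\mu$, so $H_0[\gamma]$ is analytic in $\mu$. Put $E=p/(p^2-1)$. From
$(p^2-1)H_0=p+\mu H_0*H_0$ we get
\[
H_0=E+\mu\frac{E*E}{p^2-1}+O(\mu^2),\qquad
2E*E=\frac{\ln(1-p)}{p-2}+\frac{\ln(1+p)}{p+2}+\frac{\ln(1-p^2)}p .
\]
After one turn around $p=1$, the last term has a pole at $0$. For small $\mu\ne0$, the
integral of this branch of $H_0$ around a small circle about $0$ is therefore nonzero.
Hence the origin is singular on that sheet.

\appendix
\section{Appendix}

The following is the classical continuation of a convolution by deformation of its
contour \cite{Ec,Sa13}. We include the proof for completeness.

\begin{Lemma}\label{deform}
Let $F$ and $G$ be analytic in $\Omega$ and continue along all admissible paths. Then
$F*G$ is analytic in $\Omega$, continues along all admissible paths, and satisfies
\eqref{conv}. If $\re a>0$, then $p^{a-1}*G$ also continues along all admissible paths.
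\end{Lemma}

\begin{proof}
Since $\Omega$ is star-shaped, $F*G$ is analytic in it. Let $\gamma$ be admissible, and
let $\gamma_s$ be as in Lemma~\ref{split}. Denote by $F_{s,t}$ the germ obtained by
continuing $F$ along $\gamma_s|_{[0,t]}$, and by $G_{s,t}$ the germ obtained by continuing
$G$ along $\gamma_{1-s}|_{[0,t]}$. By the monodromy theorem these germs depend
continuously on $(s,t)\in[0,1]^2$. Their radii of convergence therefore have a positive
lower bound. For $p$ near $\gamma(t)$, put
\[
I_t(p)=\int_0^1F_{s,t}(\gamma_s(t))\,G_{s,t}(p-\gamma_s(t))\,
\partial_s\gamma_s(t)\,\dd s+\int_{\gamma(t)}^pF_{1,t}(q)\,G(p-q)\,\dd q .
\]
This function is analytic in $p$. It is the integral of $F(q)G(p-q)\,\dd q$ along a
Lipschitz contour from $0$ to $p$, and $I_0=F*G$. If $t'$ is close to $t$, the integrand
remains analytic while the contour moves through the curves $s\mapsto\gamma_s(\tau)$, with
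$\tau$ between $t$ and $t'$. By Cauchy's theorem, $I_{t'}=I_t$ near $\gamma(t)$. So the
germs $I_t$ continue $F*G$ along $\gamma$, and $I_1(\gamma(1))$ is the right side of
\eqref{conv}.

Now let $F=p^{a-1}$. The germs $F_{s,t}$ are defined for $s>0$. Since
$|\gamma_s'|<L|\gamma_s|$, we have $|\ln\gamma_s(t)-\ln(s\gamma(0))|\le L$. Hence
$F_{s,t}(\gamma_s(t))=O(s^{\re a-1})$, and $I_t$ still converges. Apply Cauchy's theorem to
the part $s\ge s_0$ of the contours. The additional side lies on $\gamma_{s_0}$ and has
length $O(s_0)$, so it contributes $O(s_0^{\re a})$. Letting $s_0\to0$ gives $I_{t'}=I_t$
again.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bi} Bittmann A., Doubly-resonant saddle-nodes in $(\C^3,0)$ and the fixed
singularity at infinity in Painlev\'e equations: analytic classification,
arXiv:1709.10333.

\bibitem{Bou} Boutroux P., Recherches sur les transcendantes de M.~Painlev\'e et l'\'etude
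asymptotique des \'equations diff\'erentielles du second ordre,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{30} (1913), 255--375.

\bibitem{BK} Braaksma B., Kuik R., Resurgence relations for classes of differential and
difference equations, \emph{Ann. Fac. Sci. Toulouse Math.} \textbf{13} (2004), 479--492.

\bibitem{Co95} Costin O., Exponential asymptotics, transseries, and generalized Borel
summation for analytic, nonlinear, rank-one systems of ordinary differential equations,
\emph{Int. Math. Res. Not.} (1995), 377--417, arXiv:math/0608414.

\bibitem{Co98} Costin O., On Borel summation and Stokes phenomena for rank-1 nonlinear
systems of ordinary differential equations, \emph{Duke Math. J.} \textbf{93} (1998),
289--344, arXiv:math/0608408.

\bibitem{Co09} Costin O., \emph{Asymptotics and Borel summability}, CRC Press, Boca Raton,
2009.

\bibitem{CC} Costin O., Costin R.D., On the formation of singularities of solutions of
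nonlinear differential systems in antistokes directions, \emph{Invent. Math.}
\textbf{145} (2001), 425--485, arXiv:math/0202234.

\bibitem{CCH} Costin O., Costin R.D., Huang M., Tronqu\'ee solutions of the Painlev\'e
equation ${\rm P_I}$, \emph{Constr. Approx.} \textbf{41} (2015), 467--494,
arXiv:1310.5330.

\bibitem{Ec} \'Ecalle J., \emph{Les fonctions r\'esurgentes, Tome I}, Publ. Math. Orsay
81-05, 1981.

\bibitem{FIKN} Fokas A.S., Its A.R., Kapaev A.A., Novokshenov V.Yu., \emph{Painlev\'e
transcendents: the Riemann--Hilbert approach}, Amer. Math. Soc., Providence, 2006.

\bibitem{GLS} Gromak V.I., Laine I., Shimomura S., \emph{Painlev\'e differential equations
in the complex plane}, de Gruyter, Berlin, 2002.

\bibitem{Iw} Iwano M., Int\'egration analytique d'un syst\`eme d'\'equations
diff\'erentielles non lin\'eaires dans le voisinage d'un point singulier,
\emph{Ann. Mat. Pura Appl.} \textbf{44} (1957), 261--292.

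\bibitem{Ka} Kamimoto S., Resurgent functions and nonlinear systems of differential and
difference equations, arXiv:1610.05881.

\bibitem{KS} Kamimoto S., Sauzin D., Iterated convolutions and endless Riemann surfaces,
arXiv:1610.05453.

\bibitem{LDT} Lin Y., Dai D., Tibboel P., Existence and uniqueness of tronqu\'ee solutions
of the third and fourth Painlev\'e equations, \emph{Nonlinearity} \textbf{27} (2014),
171--186.

\bibitem{Sa13} Sauzin D., On the stability under convolution of resurgent functions,
\emph{Funkcial. Ekvac.} \textbf{56} (2013), 397--413, arXiv:1201.1073.

\bibitem{Sa15} Sauzin D., Nonlinear analysis with resurgent functions,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{48} (2015), 667--702, arXiv:1212.4477.

\bibitem{Xia} Xia X., Tronqu\'ee solutions of the third and fourth Painlev\'e equations,
\emph{SIGMA} \textbf{14} (2018), 095, arXiv:1803.11230.

\end{thebibliography}
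\end{document}
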